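\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Continuous and discontinuous stages of the vertical pairing of identical particles in the plasma sheath}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown analytically that both stages of the vertical pairing of two identical microspheres, the continuous tilt and the hysteretic jump, are governed by one convex function. The unscreened energy model of the pair is solved for all parameters and for any positive wake distributed along the ion flow axis. Exactly three scenarios exist: a direct jump, a tilt followed by a jump, and a continuous rotation. Their boundaries and the jump point are obtained without approximation. For weak wakes the whole hysteresis loop is also derived from the nonreciprocal equations of motion. The critical ratio of the confinement frequencies stays below $\sqrt3$ unless the wake charge exceeds the particle charge.
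\end{abstract}

\maketitle

Microparticles levitated in the sheath of a radio-frequency discharge form crystals and small clusters in which every particle can be followed individually \cite{crystal}. Ions streaming to the electrode are focused below each particle. The resulting positive wake attracts the neighbors, makes the interaction nonreciprocal, and favors vertical alignment \cite{schweigert,melzer}. Steinberg, S\"utterlin, Ivlev, and Morfill \cite{steinberg} observed this alignment for two identical particles. As the discharge power was lowered, a horizontal pair first tilted continuously. The lower particle then jumped under the upper one, and it returned only at a higher power.

In Ref.~\cite{steinberg} the onset of the tilt was described by expanding an energy with a point-like wake and a quartic confinement term. The jump was left to future simulations. The stability of horizontal and vertical pairs was analyzed further in Refs.~\cite{vladimirov,qiao}, with the center-of-mass motion included in the latter. The closest works are those of Lampe, Joyce, and Ganguli \cite{lampe} and of Stokes {\it et al.} \cite{stokes}. The former used an effective potential for the relative motion, and found hysteretic jumps in a parabolic well and oblique equilibria in an anharmonic one. The latter applied a Hamiltonian description to the point wake in several confinements and discussed the two-stage transition. To our knowledge, these studies follow the tilted states by mapping the potential or by simulation for chosen parameters. They do not determine which sequences of transitions are possible in general.

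In this Letter we answer that question for the energy of Ref.~\cite{steinberg}, with the point wake replaced by an arbitrary positive axial wake. We obtain necessary and sufficient conditions for each scenario, the position of the jump, and a sharp bound on the threshold. We then return to the nonreciprocal equations. We derive the exact condition for a continuous onset, prove the classification for weak wakes, and give a condition under which no sheath profile allows a continuous rotation.

We consider two particles of mass $M$ and constant charge $-Q$, with a friction rate $\nu>0$. The horizontal confinement is parabolic, with frequency $\omega_r$, and the vertical restoring acceleration is $g(z)$. The wake is a superposition of clouds centered below the particle. A cloud of charge $Q\,d\mu$, depth $\Delta>0$, and radius $b\ge0$ has the potential $Q\,d\mu/\sqrt{d^2+b^2}$ at a distance $d$ from its center. Here $\mu$ is any finite positive measure with compact support in $(\Delta,b)$, and $q=Q\int d\mu>0$ is the total wake charge. Point charges, line charges, and tails that broaden downstream are all included. As in Ref.~\cite{steinberg}, screening is neglected unless stated otherwise. We use units in which $2Q^2/M=1$.

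Let the particles have heights $z_{1,2}=Z\pm\delta/2$, with $\delta\ge0$, and horizontal separation ${\bf R}$. It is convenient to introduce
\[
s=R^2+\delta^2,\qquad t=\delta^2,\qquad D=s+\Delta^2+b^2,\qquad r_\pm^2=D\pm2\Delta\delta .
\]
We write $\langle X_\pm\rangle=\frac12\int(X_++X_-)\,d\mu$, denote partial derivatives with respect to $s$ and $t$ by subscripts, and define
\begin{equation}\label{def}
u=2\langle r_\pm^{-1}\rangle,\quad v=-u_s=\langle r_\pm^{-3}\rangle,\quad \Phi=s^{-3/2}-v,\quad G=-\tfrac12\langle(\Delta\pm\delta)r_\pm^{-3}\rangle .
\end{equation}
Each particle is repelled by its partner and attracted by the partner's wake. Subtracting and averaging the two equations of motion gives
\begin{align}
\ddot{\bf R}+\nu\dot{\bf R}&=(\Phi-\omega_r^2)\,{\bf R},\nonumber\\
\ddot\delta+\nu\dot\delta&=(\Phi+u_t)\,\delta-g(z_1)+g(z_2),\label{motion}\\
\ddot Z+\nu\dot Z&=G-\tfrac12[g(z_1)+g(z_2)].\nonumber
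\end{align}
The horizontal center of mass does not act back on these variables, and the azimuth of the pair is neutral.

We start with the approximation $g(z_1)-g(z_2)=\omega_z^2\delta+\beta^*\delta^3/4$, which is exact in a parabolic well ($\beta^*=0$). The relative motion is then a damped motion in the potential ${\cal E}/2$, where
\begin{equation}\label{energy}
{\cal E}=\omega_r^2s+(\omega_z^2-\omega_r^2)\,t+\tfrac18\beta^*t^2+2s^{-1/2}-u(s,t).
\end{equation}
Stable pairs are the local minima of ${\cal E}$. For a point wake, $M{\cal E}/4$ is the energy of Ref.~\cite{steinberg}. With $f(x)=x^{-1/2}$, the wake term has the expansion
\begin{equation}\label{series}
u=2\int\sum_{k\ge0}\frac{(4\Delta^2t)^k}{(2k)!}\,f^{(2k)}(D)\,d\mu ,
\end{equation}
which converges for $R>0$. Since $(-1)^nf^{(n)}>0$, all $t$ derivatives of $u$ and $v$ are positive.

For $R>0$ the radial equilibrium condition is
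\begin{equation}\label{radial}
\Phi(s,t)=\omega_r^2 .
\end{equation}
It does not involve the vertical confinement. The second derivatives of the energy are
\[
{\cal E}_{ss}=P\equiv\tfrac32\left(s^{-5/2}-\langle r_\pm^{-5}\rangle\right),\qquad {\cal E}_{st}=v_t>0,\qquad {\cal E}_{tt}=\tfrac14\beta^*-u_{tt},
\]
so a stable pair must have $P>0$. At fixed $t$, the inequality $\Phi>\omega_r^2$ can be written as
\[
\omega_r^2s^{3/2}+\big\langle(1+c_\pm/s)^{-3/2}\big\rangle<1,\qquad c_\pm=\Delta^2+b^2\pm2\Delta\delta .
\]
The left side is strictly convex in $1/s$ and diverges as $s\to\infty$. Therefore the solutions with $s>t$ form an interval, and its upper end $s(t)$ is the only root of Eq.~(\ref{radial}) with $P>0$. The interval is nonempty at $t=0$ and shrinks as $t$ grows, because $\Phi_t=-v_t<0$.

Thus all stable nonvertical pairs lie on a single path $s(t)$, $0\le t<t_e$. It starts at the horizontal pair, $s(0)=R_0^2$, and along it
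\[
y\equiv-ds/dt=v_t/P>0 .
\]
By the implicit function theorem, the path ends either on the axis $R=0$ or at a turning point, where $P=0$.

The vertical equilibrium condition for a tilted pair, ${\cal E}_t=0$, now reads
\begin{equation}\label{branch}
\omega_z^2=\kappa(t)-\tfrac14\beta^*t,\qquad
\kappa(t)\equiv\omega_r^2+u_t=\omega_r^2+\int\frac{\Delta}{2\delta}\left(r_-^{-3}-r_+^{-3}\right)d\mu ,
\end{equation}
with $s=s(t)$. Differentiation along the path gives
\begin{equation}\label{slope}
\kappa'=u_{tt}+yv_t=u_{tt}+v_t^2/P>0 .
\end{equation}
The Hessian determinant of ${\cal E}(s,t)$ equals $P(\beta^*/4-\kappa')$. Hence a tilted pair is stable for $\kappa'<\beta^*/4$ and unstable for $\kappa'>\beta^*/4$. The horizontal pair is stable for $\omega_z^2>\kappa(0)$ and unstable for $\omega_z^2<\kappa(0)$.

Let us first estimate the threshold $\Omega=(\omega_z/\omega_r)_{\rm cr}$, given by $\Omega^2=\kappa(0)/\omega_r^2$. Here screening can be included, by replacing $f$ in both interaction terms with
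\[
f(x)=\frac{e^{-\sqrt x/\lambda}}{\sqrt x}=\frac1{\sqrt\pi}\int_0^\infty e^{-px-1/(4\lambda^2p)}\frac{dp}{\sqrt p},
\]
whose derivatives also alternate in sign. At $t=0$ we have $u_t=4\int\Delta^2f''(D)\,d\mu$. If $q\le Q$, then, since $f''$ is positive and decreasing,
\[
\omega_r^2=2\int f'(D)\,d\mu-2f'(s)\ge2\int[f'(D)-f'(s)]\,d\mu>2\int\Delta^2f''(D)\,d\mu=\frac{u_t}2 .
\]
Consequently, for every axial wake and every screening length,
\begin{equation}\label{bound}
1<\Omega<\sqrt3\qquad{\rm if}\quad q\le Q .
\end{equation}
The upper bound is approached by a point wake with $q=Q$ and $\Delta/R_0\to0$.

The measured ratio is about 4, and Ref.~\cite{steinberg} estimated $\Omega\sim3$ for $q\sim Q$ and $\Delta\sim R_0$. However, for $q=Q$ and $\Delta=R_0$ the threshold formula of that work, which agrees with ours, gives $\Omega=1.35$. At this depth, $\Omega=4$ requires $q=2.57\,Q$. By Eq.~(\ref{bound}), no redistribution of a charge $q\le Q$ along the axis can remove the discrepancy. In what follows $q$ is arbitrary.

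The development of the instability is determined by $\kappa''$. We differentiate $Py=v_t$ along the path and use $P_t=v_{st}$, which gives $Py'=v_{tt}-2yv_{st}+y^2P_s$. Equation~(\ref{slope}) then yields
\begin{equation}\label{second}
\kappa''=u_{ttt}+3yv_{tt}-3y^2v_{st}+y^3P_s .
\end{equation}
The first three terms are positive. The last one contains $P_s=\frac{15}4(\langle r_\pm^{-7}\rangle-s^{-7/2})$ and can be negative. To control it we use the identity
\[
P_s=\frac{15}4\left(H+\frac{\Phi}{s^2}\right)-\frac{5P}{s},\qquad
H=\left\langle r_\pm^{-3}\left(s^{-1}-r_\pm^{-2}\right)^2\right\rangle ,
\]
which is checked by expanding the square. With $\Phi=\omega_r^2$ and $Py=v_t$ we obtain
\begin{equation}\label{B}
\kappa''=u_{ttt}+\frac{15\,\omega_r^2y^3}{4s^2}+yB,\qquad
B=3v_{tt}-\left(3v_{st}+\frac{5v_t}{s}\right)y+\frac{15}4Hy^2 .
\end{equation}
At fixed $s$, $t$, and $y$, the quantity $B$ is linear in $\mu$. It therefore suffices to show that $B\ge0$ for one cloud of unit weight and for any $y>0$. The case $t=0$ will follow by continuity.

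For one cloud,
\[
v_t=\frac{3\Delta}{4\delta}\left(r_-^{-5}-r_+^{-5}\right),\qquad
-v_{st}=\frac{15\Delta}{8\delta}\left(r_-^{-7}-r_+^{-7}\right)\ge\frac{5v_t}{2r_-^2}.
\]
Hence $3v_{st}+5v_t/s\le5\eta v_t$, where $\eta=s^{-1}-r_-^{-2}$. If $\eta\le0$, no term of $B$ is negative. If $\eta>0$, then $r_+\ge r_-$ implies $H\ge\eta^2v$, and minimization over $\eta y$ gives
\begin{equation}\label{Bmin}
B\ge3v_{tt}-5v_t\,\eta y+\frac{15}4v\,(\eta y)^2\ge3v_{tt}-\frac{5v_t^2}{3v}.
\end{equation}
To estimate the right side, we write the binomial series of $v$ as
\[
v=D^{-3/2}\sum_{k\ge0}\frac{d_k\tau^k}{k!},\qquad \tau=\frac{4\Delta^2t}{D^2},\qquad d_0=1,\qquad
\frac{d_{k+1}}{d_k}=k+\frac32+\frac3{16k+8}.
\]
The last ratio increases with $k$, so that $d_{k+1}^2\le d_kd_{k+2}$. The Cauchy--Schwarz inequality then gives $v_t^2\le v\,v_{tt}$, and Eq.~(\ref{Bmin}) gives $B\ge\frac43v_{tt}>0$. We conclude that
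\begin{equation}\label{convex}
\kappa''(t)>0\qquad{\rm for}\quad0\le t<t_e ,
\end{equation}
{\it whatever the charge, length, width, and axial profile of the wake}.

The stability condition can therefore be violated only once along the path. Define
\begin{equation}\label{betas}
\beta_1=4\kappa'(0),\qquad\beta_2=4\lim_{t\to t_e}\kappa'(t),\qquad0<\beta_1<\beta_2\le\infty .
\end{equation}
By Eq.~(\ref{slope}), $\beta_2=\infty$ if the path has a turning point. When $\omega_z$ decreases at fixed $\omega_r$, exactly one of three scenarios takes place.

(i) {\it Direct jump}, for $\beta^*\le\beta_1$. No tilted pair is stable. The horizontal pair is lost at $\omega_z^2=\omega_j^2\equiv\kappa(0)$.

(ii) {\it Tilt followed by a jump}, for $\beta_1<\beta^*<\beta_2$. The pair tilts continuously, with $\delta^2\simeq4[\kappa(0)-\omega_z^2]/(\beta^*-\beta_1)$ near the onset. The tilted pair is stable precisely for $t<t_j$. It disappears in a fold, at a finite horizontal separation, at the unique point
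\begin{equation}\label{jump}
\kappa'(t_j)=\tfrac14\beta^*,\qquad\omega_j^2=\min_t\left[\kappa(t)-\tfrac14\beta^*t\right].
\end{equation}

(iii) {\it Continuous rotation}, for $\beta^*\ge\beta_2$. The path reaches the axis, and every tilted pair on it is stable.

The marginal states at $\omega_z=\omega_j$ are not minima, since along the path $d{\cal E}/dt=\omega_j^2+\beta^*t/4-\kappa(t)$ is negative except at that point. The sequence is completed at positive $\omega_z^2$ if $\beta^*<\beta_3\equiv4\inf_t[\kappa(t)/t]$; for $\beta^*>\beta_3$ the pair remains tilted as $\omega_z\to0$. Convexity gives $\beta_3\ge\beta_1+4\kappa(0)/t_e$. Thus {\it the two-stage transition occurs if and only if}
\begin{equation}\label{window}
\beta_1<\beta^*<\min(\beta_2,\beta_3),
\end{equation}
{\it and this window is nonempty for every wake}. For a point wake, its lower edge is the saturation condition of Ref.~\cite{steinberg}. A parabolic well always belongs to case (i). This remains true with screening, because Eq.~(\ref{series}) still gives ${\cal E}_{tt}=-u_{tt}<0$.

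The jump is always hysteretic. Let $\beta^*\ge0$ and $\omega_j^2>0$, and let all clouds have $b>0$, so that ${\cal E}$ attains its minimum. At $\omega_z=\omega_j$ no nonvertical minimum is left, and all minima lie on the axis. They are isolated, and hence strict, because ${\cal E}$ is analytic and nonconstant there. A strict minimum survives a small increase of $\omega_z$. It also stays on the axis, since the only nonvertical minimum reappears at a finite $R$. The two states therefore coexist in an interval above $\omega_j$. For $b=0$ the statements on horizontal and tilted pairs are unchanged, but the final state may be a capture by the point charge.

As an example, take the point wake with $q=Q$ and $\Delta=R_0=1$. Direct substitution gives $\omega_r^2=0.646$, $\kappa(0)=1.177$, and $\beta_1R_0^2/\omega_r^2=6.99$. The path has a turning point, as can be seen from the values on the axis. There $\Phi$ decreases with $\delta$ for $\delta<1$ and equals $1.08>\omega_r^2$ at $\delta=0.54$. The path could therefore meet the axis only at $0.54<\delta<1$, where $P<0$ because $[\delta/(1-\delta)]^5>2$. At $\delta=0.4$, Eq.~(\ref{radial}) gives $s=0.884$, whence $\kappa=1.470$ and $\kappa'=3.04$. For $\beta^*R_0^2/\omega_r^2=18.8$, the tilt thus begins at $\omega_z/\omega_r=1.35$, and the jump occurs at $\omega_z/\omega_r=1.23$, from $\delta=0.40R_0$ and $R=0.85R_0$. The second stage needs no deformation of the wake.

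We now drop the energy approximation. In an anharmonic sheath the net nonreciprocal force $G$ shifts the center of mass and thereby changes the stiffness felt by the pair. The path and the function $\kappa$ are unaffected. Let $Z_0$ be the level of the horizontal pair, let $G(t)$ be the value of $G$ on the path, and write
\[
g(Z_0+x)=G(0)+\omega_z^2x+\alpha x^2+\beta x^3 .
\]
The threshold and the bound (\ref{bound}) are unchanged in terms of this local frequency. With $\zeta=Z-Z_0$, the tilted equilibria of Eqs.~(\ref{motion}) obey
\begin{align}
\kappa(t)&=\omega_z^2+2\alpha\zeta+3\beta\zeta^2+\tfrac14\beta t,\nonumber\\
G(t)-G(0)&=\omega_z^2\zeta+\alpha\left(\zeta^2+\tfrac14t\right)+\beta\zeta\left(\zeta^2+\tfrac34t\right).\label{full}
\end{align}

To determine their stability, write the right sides of Eqs.~(\ref{motion}) as $-Re_1$, $-\delta e_2$, and $-e_3$. The stiffness matrix in $(R,\delta,\zeta)$ has the determinant $4R^2\delta^2\,\partial(e_1,e_2,e_3)/\partial(s,t,\zeta)$. By Cramer's rule along the branch, this equals
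\begin{equation}\label{det}
-4R^2\delta^2J\,\frac{d\omega_z^2}{dt},\qquad J=\frac{\partial(e_1,e_2,e_3)}{\partial(s,\omega_z^2,\zeta)} .
\end{equation}
At the onset $J=P\omega_z^2>0$, and the eigenvalues of the matrix are $0$, $2R_0^2P$, and $\omega_z^2$. Near the onset, the tilted pair is therefore stable if $d\omega_z^2/dt<0$ and unstable if $d\omega_z^2/dt>0$. Equations~(\ref{full}) give $\zeta=[G'(0)-\alpha/4]\,t/\omega_z^2+O(t^2)$. Hence the onset is continuous for $\beta^*>\beta_1$ and discontinuous for $\beta^*<\beta_1$, where
\begin{equation}\label{betastar}
\beta^*=\beta-\frac{2\alpha^2}{\omega_z^2}+\frac{8\alpha\,G'(0)}{\omega_z^2}.
\end{equation}

The coefficient $\alpha$, which is substantial at low pressures \cite{nonlinear}, thus does not cancel for identical particles, as was assumed in Ref.~\cite{steinberg}. Its direct effect opposes saturation, while the nonreciprocal term can have either sign. For one cloud,
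\[
G'(0)=\frac{3q\Delta}{4QD^{5/2}}\left(2-y-\frac{5\Delta^2}{D}\right).
\]
For a short point wake with $q<Q$ this is of order $\Delta$, whereas $\beta_1=O(\Delta^4)$. The choice $\beta=0$, $\alpha=2G'(0)$ then gives $\beta^*=8G'(0)^2/\omega_z^2>\beta_1$. Nonreciprocity can thus make the onset continuous with no quartic term in the confinement.

For a weak wake the whole loop can be derived. Let $b>0$, and let $\mu$, $\beta$, and $\alpha^2$ all be proportional to a small parameter $\epsilon$. We consider $\omega_z$ near $\omega_r$ and equilibria with bounded $\zeta$. The path is $s=\omega_r^{-4/3}+O(\epsilon)$, and it reaches the axis. Equations~(\ref{full}) are smooth in $t$ and $\sqrt\epsilon$, and the implicit function theorem gives
\[
\zeta=-\frac{\alpha t}{4\omega_r^2}+O(\epsilon),\qquad
\omega_z^2=\kappa(t)-\frac14\left(\beta-\frac{2\alpha^2}{\omega_r^2}\right)t+O(\epsilon^{3/2}).
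\]
The remainders and their $t$ derivatives are uniform on $[0,t_e]$. Since $\kappa''=u_{ttt}+O(\epsilon^2)$ is positive and of order $\epsilon$, the branch $\omega_z^2(t)$ is strictly convex. At $\epsilon=0$ the stiffness eigenvalues are $0$, $\omega_r^2$, and $3\omega_r^2$, and $J=P\omega_r^2$. For small $\epsilon$ the eigenvalues remain real and simple, so no oscillatory instability arises. By Eq.~(\ref{det}), the stable part of the branch is exactly its decreasing part. Scenarios (i)--(iii) therefore hold for the nonreciprocal dynamics, with $\beta^*=\beta-2\alpha^2/\omega_r^2$ and with boundaries shifted by $O(\epsilon^{3/2})$.

In the same limit there is one vertical pair, with $\omega_z^2=t^{-3/2}+O(\epsilon)$. Its two vertical eigenvalues are close to $\omega_r^2$ and $3\omega_r^2$. Its radial stiffness, $\omega_r^2-\Phi(t,t)$, is positive precisely for $t>t_e$. This pair is therefore stable for $\omega_z^2$ below $\omega_b^2\equiv\omega_z^2(t_e)$, the end value of the tilted branch, and the reverse jump occurs at $\omega_b$. By convexity, the interval
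\[
4\,\frac{\kappa(t_e)-\kappa(0)}{t_e}<\beta^*<\beta_2
\]
is a nonempty part of case (ii). Within it, again up to $O(\epsilon^{3/2})$ shifts of the ends, $\omega_j^2<\omega_b^2<\kappa(0)$. The pair tilts, jumps to the vertical, and on the way back jumps to a {\it tilted} state before it becomes horizontal. This is the sequence observed at 7~Pa in Ref.~\cite{steinberg}.

For a strong wake, a turning point can interrupt the continuous stage regardless of the sheath profile. Consider one cloud with $R_0\le\sqrt2\Delta$ whose path has a turning point at $R>0$, as in the example above. Let $g$ be arbitrary, with $k_i=g'(z_i)>0$. Denote the vertical interaction accelerations by $F_{1,2}=G\pm(\Phi+u_t)\delta/2$. At $P=0$ the stiffness determinant is $-2R\delta v_t\,(k_1\partial_RF_2-k_2\partial_RF_1)$, where
\[
\partial_RF_1=-\frac{3qR}{4Q}\left(\frac{\delta}{r_-^5}-\frac{\delta+2\Delta}{r_+^5}\right),\qquad
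\partial_RF_2=\frac{3qR}{4Q}\left(\frac{\delta}{r_+^5}+\frac{2\Delta-\delta}{r_-^5}\right).
\]
The conditions $P=0$ and $\Phi>0$ require $r_-^2<s$, and hence $\delta>\Delta/2$. Since $s\le2\Delta^2$, we have $r_+^2/r_-^2=1+4\Delta\delta/r_-^2>2$, so that $(r_+/r_-)^5>5>1+2\Delta/\delta$. This gives $\partial_RF_1<0$. Also $\delta<2\Delta$, which gives $\partial_RF_2>0$. The determinant is negative, and the equilibrium is unstable. At fixed $\omega_r$ and $\mu$, the pair can reach the axis continuously only by following the curve (\ref{radial}) through this point. No change of the vertical confinement can then take it from horizontal to vertical through stable equilibria.

The scope of these results should be kept in mind. The convexity (\ref{convex}) is proved for unscreened interactions only. For a strong wake in an anharmonic sheath, we have not excluded oscillatory instabilities of the tilted pair far from the onset. Nor have we fitted the experiment. According to Eq.~(\ref{bound}), its threshold calls either for $q>Q$ or for an effect omitted here, such as off-axis wake charge, horizontal anharmonicity, or charge variation. Equation~(\ref{radial}) offers a test that is free of the sheath profile: at fixed $\omega_r$ and plasma conditions, the positions of all tilted pairs should fall on one curve, however the vertical confinement is varied.

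\end{document}
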